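\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\FSet}{\mathcal{F}(G)}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Maps}{\mathcal{M}}
\newcommand{\NMaps}{\mathcal{N}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert #1
  \rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}}
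\newcommand{\nG}[1]{\tn{#1}_G}
\newcommand{\nsup}[1]{\tn{#1}_\infty}

\title[Weak forms of additivity via random partitions]
{Weak forms of additivity for set maps\\via random partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A15, 37A30; Secondary 43A07, 46B42.}
\keywords{Countable amenable group; non-additive set map; random partition}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Brice\~no and Iommi
that compares asymptotically additive, almost additive, and Riesz-almost
additive set maps for representations of amenable groups. In place of a tiling
theorem, we average over a random partition defined from a single F{\o}lner set.
The argument does not need residual finiteness, so almost additivity and
asymptotical additivity are equivalent for every countable amenable group.
\end{abstract}

\maketitle
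\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Birkhoff sums $f_n=\sum_{i<n}f\circ T^i$ of an observable $f$ are
characterized by the identity $f_{n+m}=f_n+f_m\circ T^n$. Many quantities in
dynamics and statistical mechanics, such as logarithms of norms of matrix
products or numbers of percolation clusters, obey this identity only
approximately. Since the work of Kingman \cite{kingman}, a basic problem has
been to decide when such a quantity is a Birkhoff sum plus a negligible error.

There are two usual ways to make ``approximately'' precise. \emph{Almost
additivity}, studied by Barreira \cite{barreira} and Mummert \cite{mummert},
bounds the error in the identity. \emph{Asymptotical additivity}, due to Feng
and Huang \cite{fh}, asks for approximation by Birkhoff sums, and Cuneo
\cite{cuneo} showed that a single observable then suffices. For an amenable
group $G$, sequences are replaced by \emph{set maps}, defined on the collection
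$\FSet$ of nonempty finite subsets of $G$. Pogorzelski \cite{pog} and
Pogorzelski and Schwarzenberger \cite{ps} proved ergodic theorems for almost
additive set maps by means of the quasi-tilings of Ornstein and Weiss \cite{ow}.

Brice\~no and Iommi \cite{bi1,bi2} placed both notions in the setting of a
uniformly bounded representation of $G$. Their almost additivity requires
$$
\Bigl\|\varphi(F)-\sum_{E\in\Part}\varphi(E)\Bigr\|\le\sum_{E\in\Part}b(E),
\qquad\text{where } b(E)=o(|E|),
$$
only for \emph{monotone invariant} partitions $\Part$ of $F$, those in which no
atom is more invariant than $F$ in any respect. They also introduced an
order-theoretic variant, \emph{Riesz-almost additivity} (see \S\ref{sec:maps}
for the definitions). Their classification \cite[Theorem~1]{bi2} is the
following statement, except that they obtain the implication $\Longleftarrow$ in
(i) only for residually finite groups.

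\begin{thm}\label{thm:main}
Let $\pi$ be a uniformly bounded representation of a countable amenable group
$G$ on a complete semi-normed space $V$, and let $\varphi\colon\FSet\to V$ be
bounded and $G$-equivariant.
\begin{enumerate}
\item[(i)] $\varphi$ is asymptotically additive $\iff$ $\varphi$ is almost
additive.
\item[(ii)] If $V$ is a complete semi-normed Riesz space and $\varphi$ is
Riesz-almost additive, then $\varphi$ is almost additive.
\item[(iii)] The converse of \textup{(ii)} fails in general. It holds when $V$
is the Banach lattice of bounded real-valued functions on a set and $\pi$ is
unital.
\end{enumerate}
\end{thm}

The only earlier proof known to us is the one in \cite{bi2}, and it rests on two
outside results. One is the realization theorem of \cite{bi1}. The other is the
existence, in a residually finite amenable group, of a F{\o}lner sequence of
fundamental domains for finite index normal subgroups \cite{weiss,cp}. These
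domains are perturbed to have trivial stabilizers, and the resulting periodic
tilings are averaged over cosets.

Our proof quotes neither result. Label the elements of $G$ with independent
uniform random variables, fix a F{\o}lner set $T$, and group the points $x\in G$
according to which element of $T^{-1}x$ has the smallest label. After splitting
off at most one point from each class, the vector
$$
v=\Exp\,\frac{\varphi(Q)}{|Q|},\qquad Q=\text{the atom containing the identity},
$$
has Birkhoff sums close to $\varphi$. To see this, one takes the expectation of
the inequality that defines almost additivity.

Several of the ideas come from earlier work. The smallest-label rule is Broder's
min-wise hashing \cite{broder}; see also the rounding scheme of Kleinberg and
Tardos \cite{kt}. Invariant random decompositions of amenable groups into finite
pieces appear in the work of Benjamini, Lyons, Peres, and Schramm \cite{blps},
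and sharing $\varphi(E)$ equally among the points of $E$ is a finite form of the
mass transport used there. Decompositions into pieces of bounded size were
applied to almost additive functions on graphs in \cite{pog2}.
Lemma~\ref{lem:realization} is the argument of \cite{cuneo,bi1} written without
quotient spaces, and Proposition~\ref{prop:forward} shortens the majorant
construction of \cite[Lemma~4.6]{bi2}. Lemma~\ref{lem:domination} is
\cite[Lemma~4.9]{bi2} with other constants and a shorter proof. The two positive
statements about Riesz spaces are immediate, and we argue for them as in
\cite{bi2}. The counterexample is a simpler substitute for
\cite[Example~4.12]{bi2}.

\section{Preliminaries}

\subsection{Amenable groups}

Let $G$ be a countable group with identity $1_G$. For $K,F\in\FSet$, put
$$
\iota_K(F)=\frac{|KF\Delta F|}{|F|}
\qquad\text{and}\qquad
\Int_K(F)=\{x\in G: Kx\subseteq F\}.
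$$
The set $F$ is {\bf $(K,\delta)$-invariant} if $\iota_K(F)\le\delta$. We always
assume that $G$ is {\bf amenable}, meaning that such sets exist for all $K$ and
all $\delta>0$. Since $\iota_K\le 2\iota_{K'}$ whenever
$K\cup\{1_G\}\subseteq K'$, finitely many invariance conditions can be imposed at
once. Limits as $F\to G$ are taken along these conditions; thus
$$
\limsup_{F\to G}a(F)=\inf_{K,\delta}\,\sup\{a(F):\iota_K(F)\le\delta\}.
$$
If $G$ is infinite, then $|F|\to\infty$ as $F\to G$, because $|KF|\ge|K|$.

When $1_G\in K$, the inclusions $KF\setminus F\subseteq K(F\setminus\Int_K(F))$
and $F\setminus\Int_K(F)\subseteq K^{-1}(KF\setminus F)$ give
\begin{equation}\label{eq:interior}
\frac{\iota_K(F)}{|K|}\le\frac{|F\setminus\Int_K(F)|}{|F|}\le|K|\,\iota_K(F).
\end{equation}

Write $E\preceq F$ if $\iota_K(F)\le\iota_K(E)$ for every $K\in\FSet$. This
relation is reflexive and is unaffected by right translation of either set. For
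all $K$ and $F$ we have $KF\Delta F\subseteq(K\Delta\{1_G\})F$, so
\begin{equation}\label{eq:trivial}
\iota_K(F)\le|K\Delta\{1_G\}|,
\end{equation}
with equality if the sets $kF$, $k\in K\cup\{1_G\}$, are pairwise disjoint. In
particular, $\{x\}\preceq F$ for all $x$ and $F$.

\subsection{Spaces and representations}

Throughout, $(V,\|\cdot\|)$ is a complete semi-normed space and
$\pi\colon G\to\GL(V)$ is a {\bf uniformly bounded} representation, that is,
$C_\pi=\sup_g\|\pi(g)\|_{\mathrm{op}}<\infty$. For $F\in\FSet$ and $v\in V$, let
$$
S_Fv=\sum_{x\in F}\pi(x^{-1})v\qquad\text{and}\qquad A_Fv=\frac{S_Fv}{|F|}.
$$
We call $V$ a {\bf complete semi-normed Riesz space} if it carries a vector
lattice order $\ll$ for which $|u|\ll|v|$ implies $\|u\|\le\|v\|$. An example is
the space $\mathcal{B}(X)$ of bounded real-valued functions on a set $X$, with
the supremum norm and the pointwise order. A representation on $\mathcal{B}(X)$
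is {\bf unital} if it fixes the constant function $\one$.

\section{Set maps and weak forms of additivity}\label{sec:maps}

The definitions in this section are those of \cite[\S3]{bi2}. For
$\varphi\colon\FSet\to V$, put
$$
\nsup{\varphi}=\sup_{F\in\FSet}\frac{\|\varphi(F)\|}{|F|}
\qquad\text{and}\qquad
\nG{\varphi}=\limsup_{F\to G}\frac{\|\varphi(F)\|}{|F|}.
$$
The map $\varphi$ is {\bf bounded} if $\nsup{\varphi}<\infty$, and
{\bf $G$-equivariant} if $\varphi(Fg)=\pi(g^{-1})\varphi(F)$ for all $F$ and
$g$. Let $\Maps$ be the space of maps with both properties, and let
$\NMaps=\{\xi\in\Maps:\nG{\xi}=0\}$. We write $\NMaps_\R$ for the space $\NMaps$
of the trivial representation on $\R$.

\subsection{Additive and asymptotically additive set maps}

A map $\psi\in\Maps$ is {\bf additive} if $\psi(E\sqcup F)=\psi(E)+\psi(F)$ for
disjoint $E$ and $F$. The additive maps are exactly the maps
$Sv\colon F\mapsto S_Fv$, where $v=\psi(\{1_G\})$. Note that
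$\nG{Sv}\le\nsup{Sv}\le C_\pi\|v\|$. A map $\varphi\in\Maps$ is
{\bf asymptotically additive} if
$$
\inf_{v\in V}\nG{\varphi-Sv}=0,
$$
and a vector $v$ with $\nG{\varphi-Sv}=0$ is an {\bf additive realization} of
$\varphi$.

\subsection{Almost additive and Riesz-almost additive set maps}

A partition $\Part$ of $F\in\FSet$ is {\bf monotone invariant} if $F$ is
$(K,\delta)$-invariant whenever some atom of $\Part$ is. Equivalently,
$E\preceq F$ for all $E\in\Part$. A map $\varphi\in\Maps$ is {\bf almost
additive} if there is $b\in\NMaps_\R$ such that
\begin{equation}\label{eq:almost}
\Bigl\|\varphi(F)-\sum_{E\in\Part}\varphi(E)\Bigr\|\le\sum_{E\in\Part}b(E)
\end{equation}
for all $F\in\FSet$ and all monotone invariant partitions $\Part$ of $F$. When
$V$ is a complete semi-normed Riesz space, $\varphi$ is {\bf Riesz-almost
additive} if there is $\xi\in\NMaps$ such that, for the same $F$ and $\Part$,
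\begin{equation}\label{eq:riesz}
\Bigl|\varphi(F)-\sum_{E\in\Part}\varphi(E)\Bigr|\ll\sum_{E\in\Part}\xi(E).
\end{equation}

\section{Relations between the three notions}

\subsection{Asymptotically additive maps are almost additive}

We first show that the infimum in the definition of asymptotical additivity is
attained.

\begin{lemma}\label{lem:realization}
Every asymptotically additive $\varphi\in\Maps$ has an additive realization.
\end{lemma}

\begin{proof}
For $w\in V$ and $T\in\FSet$ we have $S_FA_Tw=|T|^{-1}\sum_{t\in T}S_{tF}w$ and
$\|S_{tF}w-S_Fw\|\le C_\pi\|w\|\,|tF\Delta F|$. Hence $\nG{S(A_Tw)-Sw}=0$.

We choose inductively vectors $v_n$ with $\nG{\varphi-Sv_n}<2^{-n}$, the first
one arbitrarily. Given $v_n$, take $u$ with $\nG{\varphi-Su}<2^{-n-1}$. Then
$\nG{S(u-v_n)}<2^{1-n}$, so $\|A_T(u-v_n)\|<2^{1-n}$ for some $T$. Put
$v_{n+1}=v_n+A_T(u-v_n)$. By the first paragraph $\nG{Sv_{n+1}-Su}=0$, so
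$v_{n+1}$ is as required. The sequence $(v_n)_n$ is Cauchy, and a limit $v$
satisfies $\nG{\varphi-Sv}\le2^{-n}+C_\pi\|v_n-v\|\to0$.
\end{proof}

\begin{proposition}\label{prop:forward}
Every asymptotically additive $\varphi\in\Maps$ is almost additive.
\end{proposition}

\begin{proof}
Let $v$ be an additive realization, let $\xi=\varphi-Sv\in\NMaps$, and set
$$
b(E)=2|E|\sup_{F\succeq E}\frac{\|\xi(F)\|}{|F|}.
$$
This map is bounded and right-invariant. If $E$ is $(K,\delta)$-invariant, so is
every $F\succeq E$, whence $\nG{b}\le2\nG{\xi}=0$. For a monotone invariant
partition $\Part$ of $F$, the additive part $Sv$ cancels, and
\[
\Bigl\|\varphi(F)-\sum_{E\in\Part}\varphi(E)\Bigr\|
\le\sum_{E\in\Part}|E|\left(\frac{\|\xi(F)\|}{|F|}+\frac{\|\xi(E)\|}{|E|}\right)
\le\sum_{E\in\Part}b(E).\qedhere
\]
\end{proof}

\subsection{Almost additive maps are asymptotically additive}

Call $E\in\FSet$ {\bf aperiodic} if $hE\ne E$ for every $h\ne1_G$. Singletons
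are aperiodic, and so are right translates of aperiodic sets. The first lemma
shows that an aperiodic set is an admissible atom for all sufficiently invariant
sets.

\begin{lemma}\label{lem:domination}
Let $E$ be aperiodic, $D=EE^{-1}$, and $\delta=1/(2|E|)$. Then $E\preceq F$ for
every $(D^2,\delta)$-invariant set $F$.
\end{lemma}

\begin{proof}
Fix $K\in\FSet$ and put $L=K\cup\{1_G\}$. Consider the unions $aE\cup a'E$ in
which $a,a'\in L$ are distinct and $aE\cap a'E\ne\emptyset$. Choose a maximal
family of pairwise disjoint such unions, and let $m$ be its size. If $m=0$, then
$\iota_K(E)=|K\Delta\{1_G\}|\ge\iota_K(F)$ by \eqref{eq:trivial}. Assume $m\ge1$.

Let $I$ be the set of $k\in L$ for which $kE$ meets none of the chosen unions.
By maximality, the sets $kE$, $k\in I$, are pairwise disjoint. By aperiodicity,
each chosen union has at least $|E|+1=(1+2\delta)|E|$ elements. If $kE$ meets the
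chosen union $aE\cup a'E$, then $k\in aD\cup a'D\subseteq aD^2$. So $LF$ is
covered by $IF$ and $m$ left translates of $D^2F$, and
$$
\frac{|LF|}{|F|}\le|I|+m(1+\delta)\le|I|+m(1+2\delta)-\delta
\le\frac{|LE|}{|E|}-\delta.
$$
Moreover,
$$
\frac{|F\setminus KF|}{|F|}\le\frac{|E\setminus KE|}{|E|}+\delta.
$$
This is trivial if $KE\cap E=\emptyset$. Otherwise $K$ contains some $k\in D$,
and $|F\setminus KF|\le|F\setminus kF|=|kF\setminus F|\le\delta|F|$. Since
$|KY\Delta Y|=|LY|-|Y|+|Y\setminus KY|$ for every finite set $Y$, adding the two
displays gives $\iota_K(F)\le\iota_K(E)$.
\end{proof}

The second lemma, a familiar fact in the abelian case, makes any set aperiodic
at the cost of one point.

\begin{lemma}\label{lem:puncture}
If $E\in\FSet$ is not aperiodic, then $E\setminus\{x\}$ is aperiodic for every
$x\in E$.
\end{lemma}

\begin{proof}
Let $hE=E$ with $h\ne1_G$, and put $E'=E\setminus\{x\}$, which contains $hx$.
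Suppose that $kE'=E'$. The element $u=kh$ maps $E\setminus\{h^{-1}x\}$ into $E'$.
The points $ux,u^2x,\dots$ cannot all lie in the finite set $E'$, since an orbit
that repeats returns to $x$. Hence $u^nx=h^{-1}x$ for some $n\ge0$. Thus
$h^{-1}=u^n$, so $h$ commutes with $u$ and therefore with $k$. It follows that
$kx=h^{-1}k(hx)\in h^{-1}E'\subseteq E$. As $kx\notin kE'=E'$, we get $kx=x$,
that is, $k=1_G$.
\end{proof}

We now build the random partition. For a partition $\Q$, we denote by $\Q(x)$
the atom that contains $x$.

\begin{lemma}\label{lem:random}
Let $G$ be infinite, $1_G\in K\in\FSet$, and $\eta>0$. There are a finite set
$W\ni1_G$ and a random partition $\Q$ of $G$ such that
\begin{enumerate}
\item[(a)] $\Q(x)$ has the same law as $\Q(1_G)x$, for every $x\in G$;
\item[(b)] almost surely, $\Q(1_G)$ is an aperiodic subset of $W$;
\item[(c)] $\Prob(K\not\subseteq\Q(1_G))\le\eta$.
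\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite set $L\supseteq K$ with $|K|/|L|\le\eta/2$, and then $T\in\FSet$
with $\sum_{s\in L}|sT\Delta T|\le\eta|T|/2$. Give the elements of $G$
independent labels, uniform in $[0,1]$; almost surely they are distinct. Let
$c(x)$ be the element of $T^{-1}x$ with the smallest label. The fibers of $c$
partition $G$, and the fiber $C$ containing $1_G$ lies in
$Tc(1_G)\subseteq TT^{-1}=:W$. From each fiber that is not aperiodic, split off
one uniformly chosen point as a singleton, and call the resulting partition
$\Q$. The construction commutes with right translations, which gives (a), and
Lemma~\ref{lem:puncture} gives (b).

We have $s\in C$ whenever the smallest label in $T^{-1}\cup T^{-1}s$ lies in
$T^{-1}\cap T^{-1}s$. Hence
$$
\Prob(L\not\subseteq C)
\le\sum_{s\in L}\frac{|T^{-1}\Delta\,T^{-1}s|}{|T^{-1}\cup T^{-1}s|}
\le\sum_{s\in L}\frac{|sT\Delta T|}{|T|}\le\frac{\eta}{2}.
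$$
Given labels for which $L\subseteq C$, the inclusion $K\subseteq\Q(1_G)$ fails
only if a point of $K$ is split off. This has probability at most
$|K|/|L|\le\eta/2$, which proves (c).
\end{proof}

\begin{theorem}\label{thm:converse}
Every almost additive $\varphi\in\Maps$ is asymptotically additive.
\end{theorem}

\begin{proof}
If $G$ is finite, then $G$ is the only sufficiently invariant set, and the fixed
vector $\varphi(G)/|G|$ is an additive realization. Let $G$ be infinite, let $b$
be as in \eqref{eq:almost}, and fix $\epsilon>0$. Choose $K\ni1_G$ and $\delta>0$
such that $b(E)\le\epsilon|E|$ for all $(K,\delta)$-invariant $E$. Every other
set $E$ satisfies $\delta|E|\le|K|\,|E\setminus\Int_K(E)|$ by
\eqref{eq:interior}. So, with $M=|K|\,\nsup{b}/\delta$,
\begin{equation}\label{eq:b}
b(E)\le\epsilon|E|+M\,|\{x\in E:Kx\not\subseteq E\}|
\qquad\text{for all }E\in\FSet.
\end{equation}
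Take $W$ and $\Q$ from Lemma~\ref{lem:random}, with $M\eta\le\epsilon$. All the
random vectors below take finitely many values, so their expectations are finite
convex combinations. By (a) and equivariance, the vector
\begin{equation}\label{eq:v}
v=\Exp\,\frac{\varphi(\Q(1_G))}{|\Q(1_G)|}
\qquad\text{satisfies}\qquad
\pi(x^{-1})v=\Exp\,\frac{\varphi(\Q(x))}{|\Q(x)|}\quad\text{for all }x\in G.
\end{equation}

Given $F\in\FSet$, let $\Part$ be the partition of $F$ into the atoms of $\Q$
contained in $F$ and singletons. Almost surely, $\Part(x)=\Q(x)$ for all
$x\in\Int_W(F)$, that is, for all but $r(F)=|F\setminus\Int_W(F)|$ points of $F$.
Each atom of $\Part$ is a right translate of one of the finitely many aperiodic
subsets of $W$. By Lemma~\ref{lem:domination}, once $F$ is sufficiently
invariant, $\Part$ is almost surely monotone invariant. Taking expectations in
\eqref{eq:almost} and using \eqref{eq:b}, (a), and (c), we obtain
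$$
\Bigl\|\varphi(F)-\Exp\sum_{E\in\Part}\varphi(E)\Bigr\|
\le\epsilon|F|+M\sum_{x\in F}\Prob\bigl(Kx\not\subseteq\Part(x)\bigr)
\le2\epsilon|F|+Mr(F).
$$
On the other hand,
$$
\Exp\sum_{E\in\Part}\varphi(E)
=\sum_{x\in F}\Exp\,\frac{\varphi(\Part(x))}{|\Part(x)|}.
$$
By \eqref{eq:v}, the last sum differs from $S_Fv$ in at most $r(F)$ terms, and in
each by at most $2\nsup{\varphi}$. Since $r(F)/|F|\to0$ as $F\to G$ by
\eqref{eq:interior}, we conclude that $\nG{\varphi-Sv}\le2\epsilon$.
\end{proof}

\subsection{Riesz-almost additive maps are almost additive}

\begin{proposition}\label{prop:riesz}
Let $V$ be a complete semi-normed Riesz space. Every Riesz-almost additive
$\varphi\in\Maps$ is almost additive. The converse holds if $V=\mathcal{B}(X)$
and $\pi$ is unital.
\end{proposition}

\begin{proof}
Given $\xi$ as in \eqref{eq:riesz}, put $b(F)=\sup_g\|\xi(Fg)\|$. This map is
right-invariant and $\|\xi(F)\|\le b(F)\le C_\pi\|\xi(F)\|$, so $b\in\NMaps_\R$.
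Taking semi-norms in \eqref{eq:riesz} gives \eqref{eq:almost}. Conversely, if
$V=\mathcal{B}(X)$ and $b$ is as in \eqref{eq:almost}, then $\xi(F)=b(F)\one$
satisfies \eqref{eq:riesz}, and $\xi\in\NMaps$ because $\pi$ fixes $\one$.
\end{proof}

\begin{example}[The converse fails in $\ell^1$]\label{ex:l1}
Let $G$ be infinite and act trivially on the Banach lattice $\ell^1(\N)$, with
unit vectors $e_1,e_2,\dots$. The map $\varphi(F)=e_{|F|}$ belongs to $\Maps$.
The left side of \eqref{eq:almost} is at most $1+|\Part|\le2|\Part|$, so
$\varphi$ is almost additive with $b\equiv2$. Suppose that \eqref{eq:riesz} holds
for some $\xi\in\NMaps$, and put $u=\xi(\{1_G\})$. The partition of an
$n$-element set into singletons is monotone invariant by \eqref{eq:trivial}, so
$|e_n-ne_1|\ll nu$. Hence $u_n\ge1/n$ for all $n\ge2$, contradicting
$u\in\ell^1(\N)$.
\end{example}

\subsection{Summary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
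Part (i) is Proposition~\ref{prop:forward} together with
Theorem~\ref{thm:converse}. Parts (ii) and (iii) are
Proposition~\ref{prop:riesz} and Example~\ref{ex:l1}.
\end{proof}

\section{Ergodic theorems for almost additive set maps}

By Theorem~\ref{thm:converse} and Lemma~\ref{lem:realization}, an almost additive
set map on any countable amenable group has an additive realization. The mean
and pointwise ergodic theorems \cite[Theorems~2 and~3]{bi2} therefore apply to
such maps without residual finiteness. We record the first.

\begin{corollary}
Let $V$ be a Banach space in which the convex hull of every $\pi$-orbit is
relatively weakly compact. If $\varphi\in\Maps$ is almost additive, then
$\varphi(F)/|F|$ converges to a $\pi$-invariant vector as $F\to G$.
\end{corollary}

\begin{proof}
Under this hypothesis, the additive mean ergodic theorem
\cite[Theorem~4.4]{pog} states that, for each $v\in V$, the averages $A_Fv$
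converge to a $\pi$-invariant vector as $F\to G$. Apply it to an additive
realization of $\varphi$.
\end{proof}

For countable discrete groups, this gives the convergence in
\cite[Theorem~5.7]{pog} without the tiling admissibility hypothesis on the error
term. The residually finite case was obtained in \cite[\S5.1]{bi2}.

\end{document}
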